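\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CP}{{\mathbb C}{\mathrm P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnu}{\bar\nu}
\newcommand{\tT}{\tilde T}
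\newcommand{\tpsi}{\tilde\psi}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Torus orbits and the real part of a toric manifold]
{Displacing torus orbits from the real part of a toric manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact toric symplectic manifold of dimension $2n$ we determine which
torus orbits can be displaced from the real part, and with how much energy. In the
monotone case these are all the orbits except the central one. For the orbits that
cannot be displaced we prove the optimal lower bound $2^{\lceil n/2\rceil}$ on the
number of transversal intersection points, and for $n\le 3$ we find the exact
minimum for every orbit. We also extend the known criterion for an orbit to be
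non-displaceable from itself to arbitrary valued fields. This gives a continuum of
non-displaceable orbits that Floer cohomology with complex coefficients does not detect.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact toric symplectic manifold $(M^{2n},\omega)$ whose moment polytope
$P\subset(\R^n)^\ast$ has facets $F_1,\dots,F_d$ and is given by
\[
\ell_i(y):=\langle y,\nu_i\rangle+a_i\ge0\,,\quad i=1,\dots,d\,,
\]
with primitive normals $\nu_i\in\Z^n$. Write $\T^n=\R^n/2\pi\Z^n$. The manifold $M$ is
obtained from $P\times\T^n$, with the form $dy\wedge d\theta$, by collapsing over each
$F_i$ the circle generated by $\nu_i$. We denote its points by $[y,\theta]$. The
\emph{torus fiber} over $x\in\interior(P)$ and the \emph{real part} are the Lagrangian
submanifolds
\[
T_x=\{[x,\theta]:\theta\in\T^n\}\quad\text{and}\quad
R=\{[y,\theta]:y\in P,\ \theta\in\pi\Z^n\}\,.
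\]
They meet transversally in $2^n$ points, which we label by $V:=(\Z/2)^n$.

\begin{example}\label{ex:monotone}
If $M$ is monotone, we translate and rescale $P$ so that $a_1=\dots=a_d=1$, and call
$T_0$ the central fiber. For $M=\CP^n$ it is the Clifford torus, and $R$ is the real
projective space.
\end{example}

Abreu and Macarini~\cite{AM} ask for which $x$ there is $\psi\in\Ham(M,\omega)$ with
\[
\psi(T_x)\cap R=\emptyset\,,\quad\text{or with}\quad \psi(T_x)\cap T_x=\emptyset\,.
\]
We answer the first question completely and make progress on the second. Set
\[
m(x):=\min\,\sharp(\psi(T_x)\pitchfork R)\quad\text{and}\quad
e(x):=\inf\{\|\psi\|:\psi(T_x)\cap R=\emptyset\}\,.
\]
The minimum is over all $\psi$ for which the intersection is transversal, possibly empty,
and $\|\psi\|$ is the Hofer norm, defined by
$\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. Here is what is known for central fibers.

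\begin{theorem}\label{thm:known} Let $M$ be monotone.
\begin{itemize}
\item[(i)] \cite{Al,AM,AA} If $M=\CP^n$, then $m(0)\ge2^{\lceil n/2\rceil}$. Equality
holds by~\cite[Remark~2.2]{DE}.
\item[(ii)] \cite{AM,AA} One always has $m(0)>0$. If $P=-P$, then $m(0)=2^n$.
\item[(iii)] \cite{EP,Cho,FOOO,AM} For all $\psi$ one has
$\sharp(\psi(T_0)\pitchfork T_0)\ge2^n$.
\end{itemize}
\end{theorem}

In~\cite[Theorem~1.5]{AM} the first claim of (ii) is proved when $\sum\nu_i=0$.
Alston and Amorim~\cite{AA} remove this assumption. More generally, for Fano $M$ they show
that $m(x)>0$ if the potential function of $T_x$ has a critical point in characteristic~$2$.
The known constructions of displacements, namely probes~\cite{McD}, extended
probes~\cite{ABM} and nodal slides~\cite{Sch}, need a long rational segment in a base
diagram. They do not reach all the fibers whose Floer cohomology vanishes.

We write $\bnu\in V$ for the reduction of $\nu\in\Z^n$ modulo $2$.

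\begin{defn}\label{defn:free}
The facet $F_i$ is \emph{free} at $x$ if $\bnu_i$ is not in the span of
\[
\{\bnu_j: j\ne i,\ \ell_j(x)\le\ell_i(x)\}\,.
\]
\end{defn}

\begin{theorem}\label{thm:main} (Cf.\ Section~\ref{sec:displace}.)
Let $M^{2n}$ be any compact toric symplectic manifold and $x\in\interior(P)$.
\begin{itemize}
\item[(i)] If some facet is free at $x$, then $T_x$ can be displaced from $R$, and
\[
e(x)=\pi\min\{\ell_i(x):F_i\text{ is free at }x\}\,.
\]
\item[(ii)] If no facet is free at $x$, then for all $\psi\in\Ham(M,\omega)$
\[
\psi(T_x)\cap R\ne\emptyset\quad\text{and}\quad
\sharp(\psi(T_x)\pitchfork R)\ge2^{\lceil n/2\rceil}\,.
\]
\item[(iii)] There is at least one $x\in\interior(P)$ at which no facet is free.
\end{itemize}
\end{theorem}

The bound in (ii) is attained by $\CP^n$ for every $n$. We can also identify the
fibers for which $m(x)$ is largest. For $g\in V$ let
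\[
\delta(g):=\min\Big\{\sum_{j\in J}\ell_j(x):J\subset\{1,\dots,d\},\
\sum_{j\in J}\bnu_j=g\Big\}\quad\text{and}\quad D:=\max_{g\in V}\delta(g)\,.
\]
Call $F_i$ \emph{essential} at $x$ if $J=\{i\}$ is the only set that realizes
$\delta(\bnu_i)$.

\begin{theorem}\label{thm:count} (Cf.\ Section~\ref{sec:count}.)
\begin{itemize}
\item[(i)] If no facet is essential at $x$, then $m(x)=2^n$.
\item[(ii)] If there are essential facets, and $\ell_i(x)=D$ for all of them, then
$m(x)=2^n-2$.
\item[(iii)] In all other cases $m(x)\le2^n-4$.
\end{itemize}
\end{theorem}

Together, the two theorems give $m(x)$ for every fiber when $n\le3$. In the monotone
case they take the following form.

\begin{cor}\label{cor:monotone} (Cf.\ \S~\ref{ssec:monotone}.)
In a monotone toric manifold every fiber $T_x$ with $x\ne0$ can be displaced from $R$, and
$e(x)=\pi\min_i\ell_i(x)$. The central fiber satisfies
$2^{\lceil n/2\rceil}\le m(0)\le2^n$, with $m(0)=2^n$ if and only if $P=-P$.
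\end{cor}

\begin{remark}
This includes McDuff's monotone $12$-manifold, which has an interval of fibers that
no probe displaces (see~\cite{McD2} and~\cite[Remark~1.10]{AM}).
\end{remark}

We turn to the second question. Let $\K$ be a field with a non-archimedean valuation
$\val:\K^\times\to\R$. Say that $x$ is \emph{balanced over $\K$} if there are
$z_1,\dots,z_d\in\K^\times$ with
\begin{equation}\label{eq:balanced}
\sum_{i=1}^d z_i\nu_i=0\ \text{ in }\K^n\quad\text{and}\quad \val(z_i)=\ell_i(x)\,.
\end{equation}
By Lemma~\ref{lem:linear}, no facet is free at $x$ exactly when $x$ is balanced over a
field of characteristic~$2$.

\begin{theorem}\label{thm:self} (Cf.\ Section~\ref{sec:self}.)
If $x$ is balanced over some valued field, then for all $\psi\in\Ham(M,\omega)$
\[
\psi(T_x)\cap T_x\ne\emptyset\quad\text{and}\quad\sharp(\psi(T_x)\pitchfork T_x)\ge2^n\,.
\]
\end{theorem}

Over the complex Novikov field, \eqref{eq:balanced} describes the strongly bulk-balanced
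fibers of Fukaya, Oh, Ohta and Ono (see~\cite[Theorem~6.1]{KL}), and the theorem is due to
them~\cite{FOOO}; see also Woodward~\cite{W}. Other fields give more.
Example~\ref{ex:2adic} has an interval of fibers that are balanced over $2$-adic fields,
none of which is strongly bulk-balanced. The closest precedent that we know is the
appearance of $m$-adic numbers in the Rabinowitz Floer homology of $\Oo(-m)\to\CP^n$,
found by Albers and Kang~\cite{AK}.

\begin{remark}
Two problems are left open. For $n\ge4$ we do not determine $m(x)$ in all cases. We also
do not prove a converse to Theorem~\ref{thm:self}. In particular, we do not decide whether
every non-central fiber of a monotone toric manifold can be displaced from itself.
\end{remark}

The proofs use two tools. The first (Section~\ref{sec:cancel}) cancels points of
$T_x\cap R$ in pairs, with a Lipschitz extension in place of a probe. The second
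(Section~\ref{sec:floer}) starts from the lift to $\C^N$ used in~\cite{AM} and~\cite{W},
but keeps only a finite subgroup of the torus by which one reduces. Classical Floer theory
then applies, with no Fano assumption and no virtual techniques.

Throughout, $x$ is fixed unless stated otherwise, and $\lambda_i:=\ell_i(x)$.

\section{First Tool: Cancellation of Intersection Points}\label{sec:cancel}

An \emph{arrow} is a pair $(g,i)$ with $g\in V$ and $1\le i\le d$. It goes from $g$ to
$g+\bnu_i\ne g$ and has length $\lambda_i$.

\begin{defn}
Let $h:V\to\R$ satisfy $h(g)-h(g+\bnu_i)\le\lambda_i$ for all arrows. An arrow is
\emph{tight} if equality holds. We call $h$ \emph{admissible} if no two tight arrows have
a common endpoint.
\end{defn}

\begin{prop}\label{prop:cancel}
Let $h$ be admissible with $k$ tight arrows, and let $\eps>0$. There is
$\psi\in\Ham(M,\omega)$ such that
\[
\sharp(\psi(T_x)\pitchfork R)=2^n-2k\quad\text{and}\quad\|\psi\|\le\pi\osc(h)+\eps\,.
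\]
\end{prop}

Choose a point $y_i$ in the relative interior of each $F_i$. We first move $T_x$, as a graph,
until the two intersection points joined by each tight arrow collide.

\begin{lemma}\label{lem:lipschitz}
There is a smooth $H:\T^n\to\R$, with $\osc(H)\le\pi\osc(h)+\eps/2$, such that:
\begin{itemize}
\item[(a)] $x+dH$ takes values in $\interior(P)\cup\{y_1,\dots,y_d\}$;
\item[(b)] $x+dH=y_i$ on the segment $\pi g+[0,\pi]\nu_i$, for every tight arrow $(g,i)$;
\item[(c)] $dH(\pi g)=0$ if $g$ is not an endpoint of a tight arrow.
\end{itemize}
\end{lemma}

\begin{proof}
For a convex body $Q$ with $x$ in its interior, put
$\rho_Q(w)=\max_{y\in Q}\langle x-y,w\rangle$. This function is subadditive, positively
homogeneous and positive for $w\ne0$. Write $\rho=\rho_P$, and regard $h$ as a function
on $\Z^n$.

Since $P$ is Delzant, any $w\in\Z^n$ is a sum $\sum k_j\nu_j$, with integers $k_j\ge0$, over
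the facets through some vertex. Then $\rho(w)=\sum k_j\lambda_j$. So for $b\in\Z^n$ there is a
path of arrows from $\bar b$ to $\bar b+\bar w$ with $\sum k_j$ steps and length $\rho(w)$.
Two consecutive steps cannot both be tight. Hence
\begin{equation}\label{eq:lattice}
h(b)-h(b+w)<\rho(w)\,,\quad\text{unless $w=0$, or $w=\nu_i$ and $(\bar b,i)$ is tight.}
\end{equation}

Define \emph{pieces} $\sigma\subset\R^n$ of two kinds. If $(\bar b,i)$ is tight, the oriented
segment from $\pi b$ to $\pi(b+\nu_i)$ is a piece, and we put $y_\sigma=y_i$. If $\bar b$ is
not an endpoint of a tight arrow, the point $\pi b$ is a piece, and we put $y_\sigma=x$.
Every point of $\pi\Z^n$ is an endpoint of exactly one piece. In both cases let
\[
A_\sigma(\theta)=\pi h(b)+\langle y_\sigma-x,\theta-\pi b\rangle\,.
\]
This affine function agrees with $\pi h$ at the endpoints of $\sigma$, and decreases along
$\sigma$ by exactly the $\rho$-length travelled.

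Take distinct pieces $\sigma,\sigma'$ and points $\alpha\in\sigma$, $\beta\in\sigma'$. Let
$\pi b$ be the initial point of $\sigma$ and $\pi b'$ the final point of $\sigma'$. The exceptions
in~\eqref{eq:lattice} for $w=b'-b$ would force $\sigma=\sigma'$. Therefore
\[
A_\sigma(\pi b)-A_{\sigma'}(\pi b')<\rho(\pi b'-\pi b)
\le\rho(\alpha-\pi b)+\rho(\beta-\alpha)+\rho(\pi b'-\beta)\,,
\]
which says that
\[
A_\sigma(\alpha)-A_{\sigma'}(\beta)<\rho(\beta-\alpha)\,.
\]
Applying this in both orders shows that the pieces are disjoint. The configuration is
$2\pi\Z^n$-periodic, and for distant pieces the right side is large while the left side is
bounded. By compactness there are $\kappa\in(0,1)$ and a small $r>0$ such that
\[
A_\sigma(\alpha)-A_{\sigma'}(\beta)\le\kappa\,\rho(\beta-\alpha)
\]
for all $\alpha,\beta$ in the $r$-neighborhoods $\sigma_r,\sigma'_r$ of distinct pieces.

Let $Q$ be the convex hull of $x+\kappa(P-x)$ and $y_1,\dots,y_d$. Then
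$\rho_Q\ge\kappa\rho$, and $Q\cap\partial P=\{y_1,\dots,y_d\}$. Since $y_\sigma\in Q$, the
inequality $A_\sigma(\alpha)-A_{\sigma'}(\beta)\le\rho_Q(\beta-\alpha)$ holds for
$\sigma=\sigma'$ as well as for $\sigma\ne\sigma'$. Following McShane~\cite{McS}, define
\[
H_0(\theta)=\inf_\sigma\ \inf_{\beta\in\sigma_r}
\big(A_\sigma(\beta)+\rho_Q(\beta-\theta)\big)\,.
\]
This function is periodic, equals $A_\sigma$ on each $\sigma_r$, and satisfies
\begin{equation}\label{eq:lip}
H_0(\theta)-H_0(\theta+w)\le\rho_Q(w)\quad\text{for all }\theta,w\,.
\end{equation}
Truncate $H_0$ from above at $\sup_\sigma\sup_{\sigma_r}A_\sigma$. These three properties
persist, and the oscillation becomes $\pi\osc(h)+O(r)$. Let $H$ be the convolution of the result
with an even mollifier of radius less than $r/2$. Then $H=A_\sigma$ near each $\sigma$, which
gives (b) and (c). Also $H$ satisfies~\eqref{eq:lip}, so $x+dH\in Q$, which gives (a).
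\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
For $0\le t\le1$ let
\[
L_t=\{[x+t\,dH(\theta),\theta]:\theta\in\T^n\}\,.
\]
For $t<1$ this is a Lagrangian graph over the interior of $P$. It meets $R$ transversally in
the $2^n$ points with $\theta\in\pi\Z^n$. Adding a constant to $H$ so that it vanishes
somewhere, and cutting it off in the variable $y$, we see that $L_t$ is the image of $T_x$
under a Hamiltonian diffeomorphism of norm at most $\osc(H)$. As $t\to1$, the $L_t$ converge
uniformly to the compact set $L_1$. By (a), the set $L_1\cap R$ is finite.

Let $(g,i)$ be tight. By (b), the intersection points labelled $g$ and $g+\bnu_i$ both
converge to $c=[y_i,\pi g]$. Different tight arrows give different points $c$. Choose an integral
basis whose first vector is $\nu_i$, and measure $\theta=(\theta_1,\theta')$ from $\pi g$.
Near $c$ we have Darboux coordinates $(\zeta,y',\theta')$ with
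$\zeta=\sqrt{2\ell_i}\,e^{\sqrt{-1}\theta_1}$, in which
\[
R=\{\operatorname{Im}\zeta=0,\ \theta'=0\}\,.
\]
A point of $L_1$ with $\theta'=0$ and $\theta_1\in[0,\pi]$ has $\zeta=0$, by (b). Hence, near $c$,
\begin{equation}\label{eq:half}
L_1\cap\{\theta'=0\}\subset\{\operatorname{Im}\zeta\le0\}\,.
\end{equation}

Choose disjoint small neighborhoods of the $k$ points $c$, whose closures contain no other point
of $L_1\cap R$, and let $U$ be their union. Let $\phi^s$ be a Hamiltonian flow supported in $U$
which near each $c$ is the translation $\zeta\mapsto\zeta-\sqrt{-1}\,s$. We claim that
\[
\phi^s(L_1)\cap R\cap\overline U=\emptyset\quad\text{for all small }s>0\,.
\]
Otherwise, along a sequence $s\to0$, points of this set converge to some $c$. Their
preimages under $\phi^s$ are points of $L_1$ near $c$ with $\theta'=0$ and
$\operatorname{Im}\zeta=s>0$. This contradicts~\eqref{eq:half}.

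Fix such an $s$ with $\|\phi^s\|\le\eps/2$. By compactness,
$\phi^s(L_t)\cap R\cap\overline U=\emptyset$ also for $t<1$ close to $1$. Outside $U$ the
Lagrangian $\phi^s(L_t)$ coincides with $L_t$. For $t$ close to $1$, the $2k$ points of
$L_t\cap R$ labelled by endpoints of tight arrows lie in $U$. By (c), the others do not depend
on $t$, and they lie outside $\overline U$. So exactly $2^n-2k$ transversal intersection points remain.
\end{proof}

\section{Second Tool: Reduction by a Finite Group}\label{sec:floer}

\subsection{Lifting to $\C^N$}
We allow ourselves to add functions $\ell_{d+1},\dots,\ell_N$ to the list. These must be affine,
have slopes $\nu_j\in\Z^n$, and be strictly positive on $P$. They are the ``ghost facets''
of~\cite{WW,ABM}. Put $\lambda_j=\ell_j(x)$ for all $j$. Let $K$ be the kernel of the map
$\T^N\to\T^n$ given by $e_j\mapsto\nu_j$. It is a torus, it acts freely on the moment level
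\[
Z=\{\zeta\in\C^N:\text{there is $y\in P$ with }|\zeta_j|^2=2\ell_j(y)\text{ for all }j\}\,,
\]
and $M=Z/K$. The preimage of $T_x$ under the projection $\pr:Z\to M$ is the product torus
$\tT=\{|\zeta_j|^2=2\lambda_j\text{ for all }j\}$.

For an integer $q\ge2$, let $\Gamma\subset\T^N$ be the group of $q$-torsion elements, with
standard generators $\gamma_1,\dots,\gamma_N$, and let $G=K\cap\Gamma$. Then
$\Gamma/G=(\Z/q)^n$, with $\gamma_j$ mapping to $\nu_j$ modulo $q$. The next lemma is a
variant of~\cite[Lemma~3.1 and Proposition~3.2]{AM}.

\begin{lemma}\label{lem:lift}
Let $\psi$ be generated by $H$. There is a compactly supported $K$-invariant Hamiltonian
on $\C^N$, of norm $\|H\|$, whose time-one map satisfies
$\tpsi(\tT)=\pr^{-1}(\psi(T_x))$. Moreover:
\begin{itemize}
\item[(i)] For $q=2$, the intersection $\tpsi(\tT)\cap\R^N$ is transversal if and only if
$\psi(T_x)\cap R$ is. Its $G$-orbits correspond bijectively to the points of $\psi(T_x)\cap R$.
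\item[(ii)] Suppose $\sharp(\psi(T_x)\pitchfork T_x)=r$. After an arbitrarily small
$G$-equivariant Hamiltonian perturbation, $\tpsi(\tT)\cap\tT$ is transversal and consists of
$2^{N-n}r$ orbits of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $H_t$ to have mean zero, pull $H_t\circ\pr$ back to an equivariant tubular
neighborhood of $Z$, and cut it off. The flow preserves $Z$ and covers the flow of $H$.

For (i), note that $Z\cap\R^N\to R$ is a covering with group $G$. So the common tangent
vectors upstairs and downstairs correspond under $\pr$. In (ii) the two tori meet cleanly
along $r$ orbits of $K$. Perturb by a small $G$-invariant function which on each orbit is the
pullback of a perfect Morse function on the torus $K/G$.
\end{proof}

\subsection{Floer complexes}\label{ssec:complex}
Every valued field embeds in one that is complete, algebraically closed and has value group
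$\R$. From now on $\K$ is such a field, with valuation ring $\Oo$. Since $\Oo^\times$ is
divisible, there is a homomorphism $\R\to\K^\times$, $E\mapsto\bt^E$, with $\val(\bt^E)=E$.
We also fix a homomorphism $\chi:\R^N\to\Oo^\times$. By divisibility again, its values at the
$\pi e_j$, or at the $2\pi e_j$, can be prescribed freely.

We pair $\tT$ with a $\Gamma$-invariant Lagrangian $L$ of one of two types:
\begin{itemize}
\item[(R)] $L=\R^N$, where $q=2$ and $\K$ has characteristic $2$;
\item[(T)] $L$ is the product of the curves $|\zeta_j|^2=2\lambda_j+\eps\sin(q\arg\zeta_j)$,
for a small $\eps>0$.
\end{itemize}
In case (T), $L$ is the image of $\tT$ under a small $\Gamma$-equivariant Hamiltonian
diffeomorphism.

Let $H$ be a compactly supported $G$-invariant Hamiltonian whose time-one map makes $\tT$
transversal to $L$. The group $G$ acts freely on $\tT$, and hence on the Hamiltonian chords from
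$\tT$ to $L$. We count a solution $u$ of a Floer or continuation equation with the weight
\[
\pm\chi(\Delta(u))\,\bt^{E(u)}\,.
\]
Here $E(u)$ is the topological energy, which is the symplectic area when $H=0$. The vector
$\Delta(u)\in\R^N$ is the change of $(\arg\zeta_1,\dots,\arg\zeta_N)$ along the oriented
boundary of $u$, omitting any boundary component on $\R^N$. In case (T) the signs are those
given by the rotation-invariant framings of the two tori~\cite[Sections~11--12]{Se}. The
weights are $G$-invariant and multiplicative under gluing.

Let $C(H)$ be the space of $G$-coinvariants of the $\K$-vector space spanned by the chords. It has
a basis with one element for each $G$-orbit of chords.

\begin{prop}\label{prop:floer}
Counting strips of index one defines $\partial:C(H)\to C(H)$, with entries in $\Oo$ and
$\partial^2=W\cdot\id$, where
\[
W=\sum_j\chi(2\pi e_j)\,\bt^{2\pi\lambda_j}\ \text{ in case (R)}\,,\qquad
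W=0\ \text{ in case (T)}\,.
\]
For $H=0$ one can use the standard complex structure. For every $E>\|H\|$ there are maps
$\Phi:C(0)\to C(H)$ and $\Psi:C(H)\to C(0)$ commuting with $\partial$, and $S:C(0)\to C(0)$,
all with entries of valuation at least $-E$, such that
\[
\Psi\Phi-\id=\partial S+S\partial\,.
\]
\end{prop}

\begin{proof}
These are the usual differential, continuation maps and homotopy, as in~\cite{Oh,Ch}. Since
$\tT$ need not be monotone and we want equivariance, we check the points on which the usual
proofs depend.

\emph{Compactness.} We use compatible $G$-invariant almost complex structures that are standard
outside a large ball, and standard everywhere along both boundary components of the strip. The
maximum principle confines solutions to the ball. By exactness there are no sphere bubbles, and no
disc bubbles on $\R^N$. A disc bubble on one of the tori is holomorphic for the standard
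structure, so each of its coordinates is a Blaschke product followed by a Riemann map. Such discs
are regular, their Maslov index is twice their total degree, and exactly $N$ discs of index $2$
pass through each point of the torus~\cite{CO}.

So a bubble lowers the index of what remains by at least $2$, just as in the monotone case. Given
transversality, the only bubbling in the moduli spaces of dimension at most one is that of an
index $2$ disc at a constant strip, in the computation of $\partial^2$. In case (R) these discs
contribute $W$. In case (T) the two tori contribute equal terms, which cancel. There are finitely
many rigid solutions below any energy bound, so all sums converge in $\K$.

\emph{Transversality.} After the usual change of variables by the flow of $H$, which is equivariant,
a Floer trajectory $u$ is a holomorphic strip. Suppose it is not constant, and let
$1\ne\gamma\in G$. Then $\gamma u$ is not a translate of $u$, because it has different limits.
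The proof of~\cite[Lemma~5.12]{KS}, applied to each $\gamma$, gives an interior point $(s,t)$ with
$\partial_su(s,t)\ne0$ such that $u(s,t)$ is not a limit of any $G$-translate of $u$ and
\[
u(s,t)\notin u(\R\setminus\{s\},t)\cup\bigcup_{\gamma\ne1}\gamma u(\R,t)\,.
\]
A perturbation of $J_t$ supported near $(t,u(s,t))$ can be made $G$-invariant without changing
it along $u$. So generic invariant structures are regular, as in~\cite[Proposition~5.13]{KS}.
For the continuation equations we may perturb the Hamiltonian term and $J$ depending on $(s,t)$.
Near the boundary component that lies on $\tT$, every solution takes values where $G$ acts
freely, so invariant perturbations suffice again.

For $H=0$ and the standard structure, a strip is a product of strips in $\C$. Each factor is
regular, and has positive index unless it is constant~\cite[Section~13]{Se}.

\emph{Valuations.} Floer trajectories have $E(u)\ge0$. The other maps are defined by
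Hamiltonians $\beta(s)H$, where $0\le\beta\le1$ increases at most once and decreases at most once.
The standard energy estimate gives $E(u)\ge-\|H\|$, up to an arbitrarily small error from the
perturbations.

All the maps are $G$-equivariant, so they descend to coinvariants.
\end{proof}

\subsection{The complex in case (R)}
Let $A=\K[V]$ be the group algebra, with basis $[g]$, $g\in V$, and let $\mm$ be its augmentation
ideal. Every $f\in\mm$ has $f^2=0$, and we write $H(f)=\ker f/fA$, with $f$ acting on $A$ by
multiplication.

\begin{prop}\label{prop:real}
Let $\K$ have characteristic $2$, let $z_j\in\K$ satisfy $\val(z_j)=\pi\lambda_j$, and put
\[
f=\sum_{j=1}^N z_j(1+[\bnu_j])\,.
\]
Then $m(x)\ge\dim H(f)$. If $e(x)<E$, there is a linear map $S:A\to A$, with entries of
valuation at least $-E$, such that $fS+Sf=\id$.
\end{prop}

\begin{proof}
A strip in $\C$ between $\R$ and a circle around the origin doubles to a real Blaschke product,
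whose degree is the index of the strip. So exactly one strip of index one, a half disc, leaves
each of the two intersection points, and it ends at the other. It follows that $C(0)=A$ and
\[
\partial=\sum_j\chi(\pi e_j)\,\bt^{\pi\lambda_j}[\bnu_j]\,.
\]
This is the combinatorial complex of~\cite{Al,AM,AA}. Choose $\chi$ so that the coefficients
are the $z_j$, and put $w=\sum z_j$. Then $w^2=W$.

In characteristic $2$ the operator $\partial+w$ has square zero on every $C(H)$, and on $C(0)$ it
is $f$. (The operator $\partial$ is an ungraded matrix factorization in the sense
of~\cite{AC}.) The identities of Proposition~\ref{prop:floer} remain true with $\partial+w$ in
place of $\partial$. So $\Phi$ is injective on homology, and $\dim H(f)\le\dim C(H)$. If
$C(H)=0$, then $fS+Sf=\id$. Now apply Lemma~\ref{lem:lift}(i).
\end{proof}

\subsection{The complex in case (T)}
Divide each circle factor of $\tT$ into $q$ equal arcs. The cellular chain complex of the torus
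$\tT/G$ with coefficients in $\Oo$ is the differential graded algebra
\[
\Cc=\Oo[\Gamma/G]\otimes\textstyle\bigwedge(e_1,\dots,e_N)\,,\qquad
\partial_0e_j=\gamma_j-1\,.
\]
In it, $\xi_j=(1+\gamma_j+\dots+\gamma_j^{q-1})e_j$ is the image of the $j$-th coordinate circle
of $\tT$.

\begin{lemma}\label{lem:torus}
Let $\val(z_j)=2\pi\lambda_j$ and $\xi=\sum z_j\xi_j$. For a suitable $\chi$, after rescaling the
generators by elements of valuation between $-N\eps$ and $0$, we have
\[
C(0)=\Cc\otimes_\Oo\K\quad\text{and}\quad\partial=\partial_0+\xi\wedge{}\,.
\]
\end{lemma}

\begin{proof}
Before passing to coinvariants, the complex is the graded tensor product of the complexes of $N$
pairs of plane curves. Each pair meets in two orbits of $\Z/q=\langle\gamma\rangle$, say those of
$a$ and $b$, which alternate around the circle. Strips of index one are immersed bigons with convex
corners~\cite[Section~13]{Se}. Comparing the turning number of the boundary with its winding
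number about the origin shows that there are two kinds.

If the two boundary arcs run in opposite directions, the bigon is one of the $2q$ thin regions
between the curves. These have area $\eta=\eps/q$ and $\Delta=0$, and they give the Morse
differential of the circle. With suitable labels, $\partial b=\bt^\eta(\gamma-1)a$.

Otherwise the boundary winds once around the origin. There is exactly one such bigon from $a$ to
each $\gamma^kb$. It consists of the central region and $q-1$ thin regions, so it has area
$2\pi\lambda_j-\eta$ and $\Delta=2\pi e_j$. Since $\partial^2=0$, these $q$ bigons have the same sign:
\[
\partial a=\pm\chi(2\pi e_j)\,\bt^{2\pi\lambda_j-\eta}(1+\gamma+\dots+\gamma^{q-1})\,b\,.
\]
Identify $a$ with $1$ and $\bt^{-\eta}b$ with $e_j$, and choose $\chi$ so that
$\pm\chi(2\pi e_j)\bt^{2\pi\lambda_j}=z_j$.
\end{proof}

\section{First Application: Displacement from the Real Part}\label{sec:displace}

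We need two algebraic lemmas. For a prime field $k$, define ``free over $k$'' as in
Definition~\ref{defn:free}, using the images of the normals in $k^n$. Thus ``free'' means free
over $\F_2$.

\begin{lemma}\label{lem:linear}
Let $\K$ contain the prime field $k$, with $\val=0$ on $k^\times$.
\begin{itemize}
\item[(i)] If $x$ is balanced over $\K$, then no facet is free over $k$.
\item[(ii)] For any $c>0$ there are $z',z''\in\K^d$ with $\sum z'_j\nu_j=0$ and
$\val(z'_j+z''_j)=c\lambda_j$, such that $\val(z''_j)=c\lambda_j$ if $F_j$ is free over $k$,
and $z''_j=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $F_i$ is free over $k$, there is a linear form $v$ on $k^n$ with $v(\nu_i)=1$ and
$v(\nu_j)=0$ for all $j\ne i$ with $\lambda_j\le\lambda_i$. In $\sum z_jv(\nu_j)$ the term $z_i$ is
then the only one of least valuation. So the sum cannot vanish.

(ii) For each $F_i$ that is not free, choose a relation $r^i\in k^d$ among the normals with
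$r^i_i=1$, and with $r^i_j=0$ whenever $\lambda_j>\lambda_i$. Choose units $u_1,\dots,u_d\in\Oo$
whose residues are linearly independent over $k$, and put
\[
z'=\sum_{F_i\text{ not free}}u_i\bt^{c\lambda_i}r^i\,,\qquad
z''=\sum_{F_i\text{ free}}u_i\bt^{c\lambda_i}e_i\,.
\]
Then $\bt^{-c\lambda_j}(z'_j+z''_j)$ lies in $\Oo$. Its residue is a $k$-linear combination of those
of the $u_i$, in which $u_j$ has coefficient $1$. So it is a unit.
\end{proof}

\begin{lemma}\label{lem:rank}
Over a field of characteristic $2$, every $f\in\mm^2$ has $\dim H(f)\ge2^{\lceil n/2\rceil}$.
\end{lemma}

\begin{proof}
Write $A$ as the polynomial algebra on $X_1,\dots,X_n$ modulo the $X_i^2$. If $n\le1$, then $f=0$
and the claim holds. For $n\ge2$ we use induction.

We have $\dim H(f)=2^n-2\rank f$. Replacing $f$ by $f+sX_1X_2$, with $s$ a new indeterminate, does
not decrease the rank. So we may assume that $X_1X_2$ occurs in $f$. Let $A'$ be the subalgebra
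generated by $X_3,\dots,X_n$, with maximal ideal $\mm'$. Then
\[
f=uX_1X_2+\alpha X_1+\beta X_2+\gamma
=(uX_1+\beta)(X_2+u^{-1}\alpha)+(\gamma+u^{-1}\alpha\beta)\,,
\]
with $u\in A'$ a unit, $\alpha,\beta\in\mm'$ and $\gamma\in(\mm')^2$. The two factors $Y_1,Y_2$ on
the right have square zero, and together with $A'$ they generate $A$. So $A$ is the tensor product
of $A'$ and the four-dimensional algebra generated by $Y_1,Y_2$. Moreover $f=Y_1Y_2+f'$ with
$f'\in(\mm')^2$. The homology of $Y_1Y_2$ on the four-dimensional algebra has dimension $2$. By the
K\"unneth formula, $\dim H(f)=2\dim H(f')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Take $N=d$ and $\K$ of characteristic $2$. The map $1+[g]\mapsto g$ identifies $\mm/\mm^2$ with
$V\otimes\K$. Hence
\begin{equation}\label{eq:square}
\sum_jz_j(1+[\bnu_j])\in\mm^2\iff\sum_jz_j\nu_j=0\ \text{ in }\K^n\,.
\end{equation}
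If no facet is free, Lemma~\ref{lem:linear}(ii) gives such $z_j$ with $\val(z_j)=\pi\lambda_j$.
Proposition~\ref{prop:real} and Lemma~\ref{lem:rank} then give $m(x)\ge2^{\lceil n/2\rceil}$. In
particular the intersection is never empty. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}
Let $F_i$ be a free facet with $\lambda_i$ minimal. There is a linear map $v:V\to\Z/2$ such that
$v(\bnu_i)=1$, and such that $\lambda_j>\lambda_i$ for every other $j$ with $v(\bnu_j)=1$. Put
\[
h(g)=\lambda_i\ \text{ if }v(g)=0\,,\qquad h(g)=0\ \text{ if }v(g)=1\,.
\]
This function is admissible, and its tight arrows are the $2^{n-1}$ arrows $(g,i)$ with $v(g)=0$.
By Proposition~\ref{prop:cancel}, $T_x$ can be displaced from $R$ and $e(x)\le\pi\lambda_i$.

Suppose that $e(x)<E<\pi\lambda_i$. Take $z=z'+z''$ from Lemma~\ref{lem:linear}(ii) with $c=\pi$, and
split $f=f'+f''$ accordingly. Then $f'\in\mm^2$ by~\eqref{eq:square}, and the entries of $f''$ have
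valuation at least $\pi\lambda_i$. With $S$ as in Proposition~\ref{prop:real},
\[
f'S+Sf'=\id+f''S+Sf''\,.
\]
The right side is invertible, because $f''S+Sf''$ has entries of positive valuation. The left side
commutes with $f'$ and induces zero on $H(f')$. So $H(f')=0$, contrary to Lemma~\ref{lem:rank}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}
Suppose first that the $a_i$ are rational. After rescaling, they are integers. Let $Y$ be the affine
toric variety over $\overline\F_2$ whose monomials are the integral affine functions that are
non-negative on $P$. It has dimension $n+1$. Besides the open orbit, it has one orbit for each
nonempty face $F$ of $P$, and $F=P$ gives a fixed point $o$. The monomial $Z_i$ of $\ell_i$ is nonzero on
the orbit of $F$ exactly when $F\subset F_i$.

The $n$ equations $\sum Z_i\bnu_i=0$ define a subvariety through $o$, of dimension at least one at
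$o$. It misses the orbit of every proper face, since the normals of the facets containing that face
are independent modulo $2$. So it contains a curve through $o$ whose other points lie in the open orbit.

The order of vanishing along a branch of this curve at $o$ is additive on monomials, and positive on
every monomial other than $1$. It is therefore of the form $\ell\mapsto c\,\ell(x)$, with $c>0$ and
$x\in\interior(P)$. The restrictions of the $Z_i$ to the branch show that $x$ is balanced over a field
of characteristic $2$. By Lemma~\ref{lem:linear}(i), no facet is free at $x$.

In general, approximate the $a_i$ by rationals, and let $x\in P$ be a limit point of the points just
found. Freeness of a facet is an open condition on $(\ell_1(x),\dots,\ell_d(x))\in\R^d$, so no facet
is free at $x$. At a boundary point of $P$ every facet through that point is free. Hence
$x\in\interior(P)$. \qed

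\section{Second Application: Counting Intersection Points}\label{sec:count}

\subsection{Upper bounds in Theorem~\ref{thm:count}}
Clearly $m(x)\le2^n$. Let $F_i$ be essential, and let $B\subset V$ be a nonempty set with
\[
\delta(b+b'+\bnu_i)>\lambda_i\quad\text{for all distinct }b,b'\in B\,.
\]
We claim that $m(x)\le2^n-2\,\sharp B$. Call the arrows $(b+\bnu_i,i)$, $b\in B$, special. They have no
common endpoints, since $\delta(0)=0$. Every path from $b+\bnu_i$ to $B$, other than the special
arrow, has length greater than $\lambda_i$. For paths ending at $b$ this holds because $F_i$ is
essential, and for the others by the choice of $B$.

Multiply the lengths of all non-special arrows by $\kappa<1$, and let $h(g)$ be the new distance from
$g$ to $B$. No non-special arrow is tight for the original lengths. For $\kappa$ close to $1$ we have
$h(b+\bnu_i)=\lambda_i$, so all special arrows are tight. Proposition~\ref{prop:cancel} proves the claim.

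The choice $B=\{0\}$ gives $m(x)\le2^n-2$. If $\lambda_i<D$, choose $g$ with $\delta(g)=D$. Then
$g\ne\bnu_i$, and $B=\{0,g+\bnu_i\}$ gives $m(x)\le2^n-4$. \qed

\subsection{Lower bounds in Theorem~\ref{thm:count}}
Assume that every essential facet, if there is any, has $\lambda_i=D$. For small $\eps>0$ the functions
$\ell_j-\eps$ define a Delzant polytope $P_\eps$, with toric manifold $M_\eps$. It suffices to prove the
bounds for the fiber over $x$ in $M_\eps$. Indeed, lift a map $\psi$ that realizes $m(x)$ to $\C^d$. The
lift is $K$-equivariant, so it descends to $M_\eps$. The number of points of
$\tpsi(\tT)\pitchfork\R^d$ does not change when the radii of $\tT$ change slightly. By
Lemma~\ref{lem:lift}(i), the value of $m(x)$ for $M_\eps$ is at most its value for $M$.

For each $g\ne0$ such that $\delta(g)$ is realized by a set $J$ with $\sharp J\ge2$, add to the list for
$P_\eps$ two copies of the function
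\[
\sum_{j\in J}(\ell_j-\eps)+\eps/2\,.
\]
It is positive on $P_\eps$, its slope reduces to $g$, and its value at $x$ is less than $\delta(g)-\eps$.
Now fix $g\ne0$ and consider the functions in the list whose slope reduces to $g$. Their least value at
$x$ is at most $D-\eps$. Either it is attained at least twice, or it is attained only by an essential
facet and equals $D-\eps$.

Put $c=0$ if there is no essential facet, and $c=\bt^{\pi(D-\eps)}$ otherwise. Since the residue field is
infinite, in both cases we can choose the $z_j$ of the class $g$ with the valuations required in
Proposition~\ref{prop:real} and with sum $c$. Then
\[
f=c\sum_{g\ne0}(1+[g])=c\sum_{g\in V}[g]\,.
\]
This has rank $0$ if $c=0$ and rank $1$ otherwise. So $m(x)\ge2^n$ in case (i), and $m(x)\ge2^n-2$ in
case (ii). \qed

\subsection{Proof of Corollary~\ref{cor:monotone}}\label{ssec:monotone}
Here $\ell_i(x)=1+\langle x,\nu_i\rangle$. For $x\ne0$, the facets that minimize $\ell_i(x)$ are those
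containing the point where the ray from $0$ through $x$ meets $\partial P$. Their normals are independent
modulo $2$, so they are all free, and Theorem~\ref{thm:main}(i) applies. By
Theorem~\ref{thm:main}(iii), no facet is free at $0$. Hence $m(0)\ge2^{\lceil n/2\rceil}$.

At $x=0$ all $\lambda_i$ equal $1$. So $F_i$ fails to be essential exactly when $\bnu_i=\bnu_j$ for some
$j\ne i$. We show that this forces $\nu_j=-\nu_i$. Otherwise $w=(\nu_i+\nu_j)/2$ is a nonzero integral
vector with $\rho(w)\le1$, in the notation of Lemma~\ref{lem:lipschitz}. The formula for $\rho$ given
there shows that $w$ is a normal $\nu_k$. Then $2\ell_k=\ell_i+\ell_j$, so $F_k\subset F_i\cap F_j$, which
is absurd. Thus there is no essential facet if and only if $P=-P$, and Theorem~\ref{thm:count} applies.
\qed

\begin{example}
The minimum need not be a power of $2$. Cut a corner off the cube $[-1,1]^3$ by
$y_1+y_2+y_3+c\ge0$, with $1<c<3$. At $x=0$ no facet is free, only the new facet is essential, and
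$D=\max(2,c)$. Hence $m(0)=4$ for $c<2$, and $m(0)=6$ for $c\ge2$.
\end{example}

\section{Third Application: Displacement of a Fiber from Itself}\label{sec:self}

\subsection{Proof of Theorem~\ref{thm:self}}
Suppose first that $\K$ has residue characteristic $0$. By Lemma~\ref{lem:linear}(i), no facet is free
over $\Q$. Then no facet is free over $\F_p$ for large $p$, and by Lemma~\ref{lem:linear}(ii) the point $x$
is balanced over a field of characteristic $p$. So we may assume that $\val(p)>0$ for some prime $p$,
allowing $p=0$ in $\K$. After rescaling the valuation we have
\[
\sum_jz_j\nu_j=0\quad\text{and}\quad\val(z_j)=2\pi\lambda_j\,.
\]
Let $\sharp(\psi(T_x)\pitchfork T_x)=r\ge0$. Fix $E>\|\psi\|$, and a power $q$ of $p$ with
$\val(q)>2E$. We use case (T) with $N=d$, and write $\Oo_q=\Oo/q\Oo$.

We first compute the homology of $\partial=\partial_0+\xi\wedge{}$ on $\Cc/q\Cc$. We have
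\[
H_1(\tT/G;\Z)=\Pi:=\Big\{k\in\tfrac1q\Z^N:\sum k_j\nu_j\in\Z^n\Big\}\,,
\]
and $\xi_j$ represents the $j$-th standard basis vector of $\Z^N\subset\Pi$. Every integral relation
among the $\nu_j$ lies in $q\Pi$. The map $\Z^N\to\Z^n$ splits, so $(z_1,\dots,z_N)$ is an $\Oo$-linear
combination of integral relations. Therefore $\xi$ is a $\partial_0$-boundary modulo $q$. Write
\[
\xi\equiv\sum_{k<l}\partial_0\eta_{kl}\pmod q\,,\qquad
\eta_{kl}\in\Oo[\Gamma/G]\,e_k\wedge e_l\,.
\]
Since $\eta_{kl}\wedge\partial_0\eta_{kl}=0$, the even invertible element $U=\prod(1+\eta_{kl})$ satisfies
$\partial_0U\equiv\xi\wedge U$. Hence
\[
\partial_0(U\wedge\alpha)\equiv U\wedge(\partial_0\alpha+\xi\wedge\alpha)\quad\text{for all }\alpha\in\Cc\,.
\]
So $\partial$ and $\partial_0$ are conjugate modulo $q$, and
\[
H(\Cc/q\Cc,\partial)\cong H_\ast(\tT/G;\Oo_q)\cong\Oo_q^{\,2^N}\,.
\]

Now compose the perturbed lift of Lemma~\ref{lem:lift}(ii) with the small diffeomorphism that takes $\tT$
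to $L$. For small $\eps$ this gives a $G$-invariant Hamiltonian $H$ with $\|H\|+N\eps<E$ and
$\dim C(H)=r':=2^{N-n}r$. Let $\Cc'\subset C(H)$ be the $\Oo$-span of the generators. By
Proposition~\ref{prop:floer} and Lemma~\ref{lem:torus}, the maps $\bt^E\Phi:\Cc\to\Cc'$ and
$\bt^E\Psi:\Cc'\to\Cc$ are chain maps over $\Oo$. Their composition is homotopic over $\Oo$ to
$\bt^{2E}\id$. Thus multiplication by $\bt^{2E}$ on $\Oo_q^{\,2^N}$ factors through $H(\Cc'/q\Cc')$,
which is a subquotient of $\Oo^{r'}$.

A finitely generated submodule of $\Oo^{r'}$ is free of rank at most $r'$, because $\Oo$ is a valuation
ring. So every finitely generated submodule of $H(\Cc'/q\Cc')$ has a generating set with at most $r'$
elements. The same then holds for $\bt^{2E}\Oo_q^{\,2^N}$. This module needs $2^N$ generators, since
$\val(q)>2E$. We conclude that $2^N\le2^{N-n}r$, that is, $r\ge2^n$. \qed

\medskip
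Together with Theorem~\ref{thm:main} and Lemma~\ref{lem:linear}, this shows that a fiber which can be
displaced from itself can be displaced from $R$. The converse is false, as the next example shows.

\begin{example}\label{ex:2adic}
Let $P\subset(\R^3)^\ast$ be given by the eight inequalities
\[
y_i+y_j+3\ge0\ \ (i<j)\,,\qquad y_i+4\ge0\,,\qquad 4\pm(y_1+y_2+y_3)\ge0\,.
\]
Its vertices are the permutations of $(-1,-1,-2)$, $(1,1,-4)$ and $(7,-4,1)$. At each of them three facets
meet and their normals form a basis of $\Z^3$, so $P$ is Delzant. Consider
\[
x=(s,s,s)\,,\qquad -1<s<1/5\,.
\]
The defining functions take the values $3+2s$, $4+s$ and $4\pm3s$, and the first value is strictly the
smallest. The three normals $e_i+e_j$ are independent over $\Q$, so $x$ is not balanced over the complex
Novikov field.

Let $\K$ be an extension of $\Q_2$ as in \S~\ref{ssec:complex}, with the valuation scaled so that
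\[
\val(2)=\min(1+s,1-5s)\,.
\]
Give the coefficient $z$ to each $e_i+e_j$, the coefficient $z'$ to each $e_i$, and $z_\pm$ to
$\pm(1,1,1)$. The relation in~\eqref{eq:balanced} becomes
\[
2z+z'+z_+-z_-=0\,.
\]
Choose $z'$ and $z_\pm$ with valuations $4+s$ and $4\pm3s$, and with no cancellation among leading terms.
Solving for $z$ gives $\val(z)=(4-3|s|)-\val(2)=3+2s$. So $x$ is balanced over $\K$, and none of these
fibers can be displaced from itself.

The normals with odd coordinate sum are the $e_i$ and $\pm(1,1,1)$. For $s\ne0$, exactly one of them has
the least value $4-3|s|$, and its facet is free. So $T_x$ can be displaced from $R$ for every $s\ne0$.
At $s=0$ no facet is free, and Theorems~\ref{thm:main} and~\ref{thm:count} give $m(0)=4$.
\end{example}

\end{document}
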